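\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{con}[Def]{Conjecture}
\newtheorem{frag}[Def]{Question}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title[Real inflection points of linear series]{Real inflection points of linear series on curves of any genus}
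\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klein proved that at most one third of the flexes of a smooth real plane curve are real. We study this phenomenon for linear series of dimension $r$ and degree $d$ on an arbitrary real curve with a real point. We prove that all inflection points can be real once $d/(r+1)$ exceeds a constant depending on the curve. In positive genus, the largest possible proportion of real inflection points tends to zero if and only if $r/d$ tends to one. The upper bound comes from an extension of the Mumford--Neeman equidistribution theorem to incomplete linear series. For complete linear series we bound the number of real inflection points by a linear function of $r$ that depends only on the genus.
\end{abstract}
\maketitle

\section{Introduction}
An enumerative problem over the real numbers raises two questions: how few of its solutions can be real, and how many. The standard tool for the first question is a signed count. Kummer \cite{Kum} found such a count for the $2$-torsion points of a principally polarized real abelian variety, and deduced one for the hyperplanes that are everywhere tangent to a canonical curve. For these hyperplanes the second question is easy, because on an $M$-curve every theta characteristic is real. It becomes hard when one asks for contact of higher order. The classical example is due to Klein \cite{Kle}: of the $3d(d-2)$ flexes of a smooth real plane curve of degree $d$, at most one third are real. Rational curves behave in the opposite way. By a theorem of Sottile \cite{Sot}, all inflection points of a rational curve of degree $d$ in $\pp^r$ can be real. Such \emph{maximally inflected} curves were studied in \cite{KS}, and they are the subject of the Shapiro conjecture proved in \cite{MTV}. In positive genus and for $r\geq3$, the results known to us concern special curves: elliptic and hyperelliptic ones \cite{BCG,CG}, curves with many branches of odd degree \cite{Hui}, and nearly degenerate curves on which part of the ramification is prescribed \cite{Oss}. See also \cite{ESS} for $r=1$ and \cite{BL} for $r=2$.

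In this article we determine which of the two behaviours occurs on an arbitrary real curve $X$ of genus $g$ with a real point. The answer is governed by the ratio of $d$ and $r$. We prove that there is a constant $C$ such that every real line bundle of degree $d\geq C(r+1)$ on $X$ carries a real linear series of dimension $r$ whose inflection points are all real and simple (Theorem~\ref{thm:exist}). The case $r=0$ is a theorem of Scheiderer \cite{Sch} and the case $g=0$ is that of Sottile. In positive genus there are $g(r+1)^2$ more inflection points than parameters, so their positions cannot be prescribed. We first construct a function on $X$ with only real critical points (Theorem~\ref{thm:function}), and then perturb the pull back of a maximally inflected rational curve.

In the other direction, let $g\geq1$ and $\eps=(d-r)/d$. We prove that the proportion of real inflection points is at most a constant times $\sqrt{\eps\log(2/\eps)}$ (Theorem~\ref{thm:klein}). Thus maximal inflection forces $d\geq(1+c)r$ for some $c>0$, and the largest possible proportion of real inflection points tends to zero exactly when $r/d$ tends to one (Corollary~\ref{cor:dichotomy}). The proof rests on a result over $\C$. Mumford and Neeman \cite{Nee} showed that the inflection points of the complete linear series $|L^m|$ become equidistributed as $m$ grows. We prove this, with an error term, for every sequence of linear series with $r/d\to1$ (Theorem~\ref{thm:potential} and Corollary~\ref{cor:equi}). The main input is a formula of Karp and Purbhoo \cite{KP} for spaces of polynomials, which we apply on a rapidly decreasing sequence of scales.

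The constants above depend on $X$. For complete linear series we obtain a bound that is uniform in the curve: at most $C_g(r+1)$ inflection points are real, while the complex number is $g(r+1)^2$ in the nonspecial case (Theorem~\ref{thm:complete}). This applies to Weierstrass points of high order. We do not obtain a bound for the ordinary Weierstrass points. In Section~\ref{sec:conj} we propose a sharp inequality for which they are the borderline case, and we give some evidence for it.

\subsection{Conventions}
Curves are smooth, projective and geometrically irreducible. A \emph{real curve} is a curve $X$ over $\R$ with $X(\R)\neq\emptyset$. Complex conjugation on $X(\C)$ is denoted by $\sigma$, and the connected components of $X(\R)$ are called \emph{ovals}. An \emph{$M$-curve} is a real curve of genus $g$ with $g+1$ ovals. Functions, differentials, line bundles and linear series are called \emph{real} if they are defined over $\R$. In proofs the value of a constant $C$ may change from line to line.

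\section{Preliminaries on Wronskians}
\subsection{Inflection points}
Let $X$ be a curve of genus $g$. A $g^r_d$ on $X$ is a pair $(L,V)$ where $L$ is a line bundle of degree $d$ and $V\subset H^0(X,L)$ is a subspace of dimension $r+1$. For $p\in X(\C)$ let $a_0(p)<\cdots<a_r(p)$ be the orders of vanishing at $p$ of the nonzero complex linear combinations of elements of $V$. The \emph{weight} of $p$ is $\wt(p)=\sum_i(a_i(p)-i)$. Points of positive weight are \emph{inflection points}, and those of weight one are \emph{simple}. The divisor $W(V)=\sum_p\wt(p)\cdot p$ is cut out by the Wronskian of a basis of $V$. Its degree is
\begin{equation*}
 N=(r+1)(d+r(g-1)).
\end{equation*}
If $g\geq1$ and $d\geq1$, then
\begin{equation}\label{eq:sizes}
 r+1\leq d\quad\text{and}\quad (r+1)d\leq N\leq g(r+1)d.
\end{equation}

\begin{Def}
For a real $g^r_d$ on a real curve we write $w_\R(V)=\sum_{p\in X(\R)}\wt(p)$. The linear series is \emph{maximally inflected} if $w_\R(V)=N$.
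\end{Def}

\subsection{Spaces of polynomials}
The Wronski map is surjective on every Schubert cell \cite{EH}, and a space of polynomials whose Wronskian has only real roots has a real basis \cite{MTV}. Together these facts give the following statement.

\begin{thm}[Eisenbud--Harris, Mukhin--Tarasov--Varchenko]\label{thm:mtv}
Let $0\leq a_0<\cdots<a_r$ be integers and let $P$ be a real polynomial of degree $\sum_i(a_i-i)$ with only real roots. There are monic real polynomials $P_i$ of degree $a_i$ whose Wronskian is a nonzero constant multiple of $P$.
\end{thm}

Let $f_1,\ldots,f_n$ be holomorphic near $p\in\C$. The function
\begin{equation*}
 \theta(z_1,\ldots,z_n)=\frac{\det(f_i(z_j))}{\prod_{i<j}(z_j-z_i)}
\end{equation*}
is holomorphic near $(p,\ldots,p)$. For a partition $\lambda$ with at most $n$ parts let $\ell_j=\lambda_{n+1-j}+j-1$ and put
\begin{equation*}
 \Delta^\lambda(p)=\det\big(f_i^{(\ell_j)}(p)\big),\qquad c_\lambda(p)=\frac{\Delta^\lambda(p)}{\ell_1!\cdots\ell_n!}.
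\end{equation*}
Writing $S_\lambda$ for the Schur polynomial, the Cauchy--Binet formula gives
\begin{equation}\label{eq:schur}
 \theta(p+z_1,\ldots,p+z_n)=\sum_\lambda c_\lambda(p)S_\lambda(z_1,\ldots,z_n).
\end{equation}
In particular $\theta(p,\ldots,p)=c_\emptyset(p)$ is the Wronskian up to a constant factor. We denote by $\chi^\lambda$ the irreducible character of the symmetric group attached to $\lambda$. The next result is part of \cite[Theorem~1.3]{KP}.

\begin{thm}[Karp--Purbhoo]\label{thm:kp}
Let $f_1,\ldots,f_n$ be complex polynomials whose Wronskian is a nonzero constant multiple of $\prod_{i=1}^m(z+x_i)$, where $x_1,\ldots,x_m\in\C$. Consider the elements
\begin{equation*}
 \beta^\lambda=\sum_{\substack{A\subset\{1,\ldots,m\}\\|A|=|\lambda|}}\ \sum_{\pi\in\mathfrak S_A}\chi^\lambda(\pi)\,\pi\prod_{i\notin A}x_i
\end{equation*}
of the group algebra of $\mathfrak S_m$. There are a nonzero vector $v$ in an irreducible representation of $\mathfrak S_m$ and a constant $\kappa\neq0$ such that $\beta^\lambda v=\kappa\Delta^\lambda(0)v$ for all $\lambda$ with at most $n$ parts.
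\end{thm}

We will use it only through the following estimate, in which the roots need not be real.

\begin{cor}\label{cor:kp}
Let $f_1,\ldots,f_n$ be linearly independent complex polynomials, and let $w_1,\ldots,w_m$ be the roots of their Wronskian, listed with multiplicity. For $p\notin\{w_1,\ldots,w_m\}$ and $y>0$ we have
\begin{equation*}
 \sum_\lambda|c_\lambda(p)|\,y^{|\lambda|}\leq|c_\emptyset(p)|\prod_{i=1}^m\Big(1+\frac{y}{|p-w_i|}\Big).
\end{equation*}
\end{cor}

\begin{proof}
We may assume that $p=0$. Choose an invariant Hermitian inner product for which the vector $v$ from Theorem~\ref{thm:kp} has length one. For a set $A$ with $k$ elements, the operators
\begin{equation*}
 \Pi_A^\lambda=\frac{\chi^\lambda(1)}{k!}\sum_{\pi\in\mathfrak S_A}\chi^\lambda(\pi)\,\pi,\qquad|\lambda|=k,
\end{equation*}
are orthogonal projections whose sum is the identity. The dimension formulas of Weyl and Frobenius read
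\begin{equation*}
 S_\lambda(1,\ldots,1)=\frac{\prod_{i<j}(\ell_j-\ell_i)}{0!\,1!\cdots(n-1)!},\qquad \frac{\chi^\lambda(1)}{k!}=\frac{\prod_{i<j}(\ell_j-\ell_i)}{\ell_1!\cdots\ell_n!}.
\end{equation*}
Since $\beta^\emptyset=\prod_i(-w_i)$, we obtain
\begin{equation*}
 \frac{|c_\lambda(0)|}{|c_\emptyset(0)|}S_\lambda(1,\ldots,1)=\frac{\chi^\lambda(1)}{k!}\cdot\frac{|\Delta^\lambda(0)|}{|\Delta^\emptyset(0)|}\leq\sum_{|A|=k}\langle\Pi^\lambda_Av,v\rangle\prod_{i\in A}\frac1{|w_i|}.
\end{equation*}
Now multiply by $y^k$, sum over all $\lambda$ and use that $S_\lambda(1,\ldots,1)\geq1$.
\end{proof}

\subsection{The Green function}\label{sec:green}
Let $X$ be a compact Riemann surface of genus $g\geq1$. We recall some facts from \cite{Ara}. The \emph{Bergman measure} is the probability measure $\mu=\frac{i}{2g}\sum_j\omega_j\wedge\overline{\omega_j}$, where the $\omega_j$ are an orthonormal basis of the holomorphic differentials. It is a positive volume form. We normalize $dd^c=\frac{i}{\pi}\partial\bar\partial$, so that $dd^c\log|z|=\delta_0$. The \emph{Green function} $G$ is the symmetric function on $X\times X$ with
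\begin{equation*}
 dd^cG(\cdot,q)=\delta_q-\mu,\qquad\int_XG(\cdot,q)\,\mu=0.
\end{equation*}
We extend it linearly to divisors in the second argument. In a local coordinate one has
\begin{equation}\label{eq:green}
 G(z,z')=\log|z-z'|+h(z,z')
\end{equation}
with $h$ smooth, and $dd^c$ of the function $h(z,z)$ equals $(2g-2)\mu$. We equip every line bundle of degree $d$ with a Hermitian metric of curvature $d\cdot\mu$. A nonzero meromorphic section $s$ with divisor $D$ then satisfies $\log\|s\|=G(\cdot,D)+\mathrm{const}$.

\section{Functions with only real critical points}
In this section $X$ is a real curve of genus $g$ with Jacobian $J$. Our goal is Theorem~\ref{thm:function}. All statements are obvious for $g=0$, so we assume $g\geq1$ in the proofs. The identity component $J^0(\R)$ of $J(\R)$ consists of the classes of real divisors of degree zero that have even degree on each oval \cite{GH}. The following lemma and its corollary are due to Scheiderer \cite[\S2]{Sch}. We include the short proof of the version we need.

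\begin{lem}\label{lem:arc}
Let $I\subset X(\R)$ be an open arc and $p\in I$. For all sufficiently large $m$, every class in $[mp]+J^0(\R)$ is represented by $m$ distinct points of $I$.
\end{lem}

\begin{proof}
Every arc contains distinct points $q_1,\ldots,q_g$ with $h^0(\sum q_i)=1$, and at such a tuple the Abel--Jacobi map $X(\R)^g\to J(\R)$ is a local diffeomorphism. Hence there are disjoint open arcs $I_0,\ldots,I_g\subset I$ such that the classes $\sum_{i=1}^g[x_i-p]$ with $x_i\in I_i$ cover a nonempty open set $O\subset J^0(\R)$. For the same reason, the sums of $g$ classes $[x-p]$ with $x\in I_0$ cover a nonempty open set. As $J^0(\R)$ is a compact connected group, for large $m$ the sums of $m-g$ such classes cover all of it. So for $a\in J^0(\R)$ the set of tuples $(y_j)\in I_0^{m-g}$ with $a-\sum_j[y_j-p]\in O$ is open and nonempty. It therefore contains a tuple with distinct entries.
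\end{proof}

\begin{cor}\label{cor:scheiderer}
Let $I$ be an open arc on one oval and let $T$ consist of one point on each other oval. There is an integer $b\geq0$ such that every real line bundle of degree at least $b$ has a real section whose zeros are simple and lie in $I\cup T$.
\end{cor}

\begin{proof}
Subtract those points of $T$ on whose ovals the bundle has odd degree, and apply Lemma~\ref{lem:arc}.
\end{proof}

Next we construct a model for the logarithmic derivative of the desired function. The idea of removing periods with an exponential factor goes back to Gunning and Narasimhan \cite{GN}. Here the factor has to be replaced by a rational function with only real zeros and poles.

\begin{prop}\label{prop:differential}
There is a real rational differential $\omega$ on $X$ with at least one pole such that all its zeros and poles are real and simple, and $\re\omega$ is exact on the complement of the poles.
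\end{prop}

\begin{proof}
Choose a short arc $I$, a set $T$ as in Corollary~\ref{cor:scheiderer}, and a large number of distinct real points outside $I\cup T$ with sum $P$. The corollary, applied to the canonical bundle twisted by $P$, gives a real differential $\omega_0$ with polar divisor $P$ whose zeros are real and simple.

The quotient $Y=X(\C)/\sigma$ is a compact connected surface with nonempty boundary and Euler characteristic $1-g$. So its interior contains a wedge $\Gamma_0$ of $g$ piecewise smooth loops $\gamma_1,\ldots,\gamma_g$ such that $Y\setminus\Gamma_0$ is a collar of the boundary. Let $\Gamma\subset X(\C)$ be the preimage of $\Gamma_0$. Each component of $X(\C)\setminus\Gamma$ contains an oval. Let $\mathcal C$ be the space of continuous functions $F\colon\Gamma\to\C$ with $F\circ\sigma=\overline F$. For $F\in\mathcal C$ the form $\re(F\omega_0)$ descends to $\Gamma_0$, and we put
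\begin{equation*}
 \pi_j(F)=\int_{\gamma_j}\re(F\omega_0).
\end{equation*}

For each $j$ there are $\varphi_j^+,\varphi_j^-\in\mathcal C$, supported over a short arc of $\gamma_j$ that avoids the base point, such that $\pi_j(\exp\varphi_j^+)>0>\pi_j(\exp\varphi_j^-)$. Indeed, choose the imaginary part of $\varphi_j^\pm$ so that $\pm\exp(\varphi_j^\pm)\omega_0$ is positive along a lift of a subarc, and let the real part be a large bump function on that subarc. For $t\in[0,1]^g$ let
\begin{equation*}
 \varphi_t=\sum_{j=1}^g\big(t_j\varphi_j^++(1-t_j)\varphi_j^-\big).
\end{equation*}
Then the family $F_t=\exp\varphi_t$ satisfies
\begin{equation}\label{eq:miranda}
 \pi_j(F_t)<0\ \text{ if }t_j=0,\qquad\pi_j(F_t)>0\ \text{ if }t_j=1.
\end{equation}
By compactness, so does every uniformly close family in $\mathcal C$.

Let $E$ be the set of real points that are neither zeros nor poles of $\omega_0$. We claim that the real rational functions whose poles are simple and lie in $E$ are dense in $\mathcal C$. By the theorems of Runge and Mergelyan on Riemann surfaces, see \cite{FFW}, every continuous function on the graph $\Gamma$ is a uniform limit of meromorphic functions with poles in any prescribed set that meets each component of the complement. So the poles can be put in $E$. The spaces $H^0(\cO(D))$ form a vector bundle over the variety of effective divisors $D$ of a fixed degree larger than $2g-2$. Hence multiple poles can be split into simple poles in $E$ with an arbitrarily small change on $\Gamma$. Averaging an approximation $F$ with $\overline{F\circ\sigma}$ proves the claim. We may thus assume that all $\varphi_j^\pm$ are real rational functions with at most simple poles in a finite set $S\subset E$, and that \eqref{eq:miranda} still holds.

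Let $x\in\R$ with $|x|$ large. We claim that for all $t$ the fiber $\varphi_t^{-1}(x)$ is reduced and contained in $E$. Choose disjoint small $\sigma$-invariant discs around the points of $S$ that contain no zero or pole of $\omega_0$. Outside these discs $\varphi_t$ is bounded uniformly in $t$. On such a disc, with a real coordinate $z$ centered at the point of $S$, the holomorphic function $z(\varphi_t-x)$ has exactly one zero by Rouch\'e's theorem. This zero is real, and the claim follows.

Now let $x_k=2m+k/m$ for $k=1,\ldots,m$, and let
\begin{equation*}
 R_m(x)=\prod_{k=1}^m\frac{x_k+x}{x_k-x}.
\end{equation*}
Then $R_m$ tends to $\exp$ locally uniformly. For large $m$ the family $F_t=R_m(\varphi_t)$ therefore satisfies \eqref{eq:miranda}, and the zeros and poles of $F_t$ are simple and lie in $E$. By the Poincar\'e--Miranda theorem there is a $t$ with $\pi_j(F_t)=0$ for all $j$. Put $\omega=F_t\omega_0$ and let $X'\subset X(\C)$ be the complement of its poles. The class of the closed form $\re\omega$ lies in
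\begin{equation*}
 H^1(X',\R)^\sigma=H^1(X'/\sigma,\R)=H^1(\Gamma_0,\R),
\end{equation*}
and it vanishes on every $\gamma_j$. Hence it is zero.
\end{proof}

\begin{thm}\label{thm:function}
Every real curve has a nonconstant real rational function whose zeros, poles and critical points are all real and simple.
\end{thm}

\begin{proof}
Let $\omega$ be as in Proposition~\ref{prop:differential}, with poles $p_1,\ldots,p_k$ and residues $c_1,\ldots,c_k\in\R^\times$. A primitive of $\re\omega$ is harmonic with logarithmic singularities at the $p_i$. Since $\sum c_i=0$, it agrees up to a constant with $v=\sum_ic_iG(\cdot,p_i)$. The derivative of $v$ along $X(\R)$ changes sign at each of the $k+2g-2$ zeros of $\omega$. Fix disjoint short closed arcs around these zeros that avoid the $p_i$.

Choose disjoint short open arcs $I_i$ around the $p_i$. Then choose a large number $m$ and even integers $m_i$ with $\sum m_i=0$ such that $m_i/m$ is close to $c_i$. The class of $\sum m_ip_i$ lies in $J^0(\R)$. For $i\geq2$ let $D_i$ be a sum of $|m_i|$ distinct points of $I_i$. By Lemma~\ref{lem:arc} there is a sum $D_1$ of $|m_1|$ distinct points of $I_1$ such that $\sum_i\sgn(c_i)D_i$ is the divisor of a real rational function $f$. Up to a constant we have
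\begin{equation*}
 \frac1m\log|f|=\frac1m\sum_{i=1}^k\sgn(c_i)G(\cdot,D_i).
\end{equation*}
If the $I_i$ are short enough and $m$ is large enough, this function is $C^1$-close to $v$ on the fixed arcs. Hence $f$ has a critical point on each of them. By Rolle's theorem, applied to $f$ or $1/f$, there are another $|m_i|-1$ critical points on $I_i$. In total we have found
\begin{equation*}
 k+2g-2+\sum_{i=1}^k(|m_i|-1)=2\deg f+2g-2
\end{equation*}
distinct real critical points. By the Riemann--Hurwitz formula they are simple and there are no others.
\end{proof}

\section{Maximally inflected linear series}
Let $X$ be a real curve of genus $g$. We first show that real inflection points of high weight can be split into simple real ones, provided that the line bundle has enough sections.

\begin{lem}\label{lem:unfold}
Let $(L,V)$ be a real $g^r_d$ and let $S\subset X(\R)$ be finite. Assume that $H^1(X,L(-A))=0$ for $A=\sum_{p\in S}(a_r(p)+1)p$. Then there are real subspaces $V_t\subset H^0(X,L)$ converging to $V$ as $t\to0$ with the following property. For each $p\in S$ and all small $t>0$, the series $V_t$ has $\wt(p)$ simple real inflection points that tend to $p$.
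\end{lem}

\begin{proof}
For $p\in S$ choose a real local coordinate $z$ and a real trivialization of $L$, and write $a_i=a_i(p)$. There is a real basis $s_{p,0},\ldots,s_{p,r}$ of $V$ with $s_{p,i}=z^{a_i}+O(z^{a_i+1})$. By Theorem~\ref{thm:mtv} there are monic real polynomials $P_{p,i}$ of degree $a_i$ whose Wronskian has $\wt(p)$ simple real roots. The assignment
\begin{equation*}
 s_{p,i}\mapsto t^{a_i}P_{p,i}(z/t)-z^{a_i}\mod z^{a_r+1}
\end{equation*}
is a linear map from $V$ to the jets of $L$ at $p$, and its norm is $O(t)$. Together these maps give a linear map $V\to H^0(L|_A)$. By assumption the restriction map $H^0(X,L)\to H^0(L|_A)$ has a real right inverse. Composing with it, we obtain $T_t\colon V\to H^0(X,L)$ of norm $O(t)$.

Let $V_t=\{s+T_ts\mid s\in V\}$. Near $p$ we have
\begin{equation*}
 t^{-a_i}(s_{p,i}+T_ts_{p,i})(tz)=P_{p,i}(z)+O(t),
\end{equation*}
locally uniformly in $z\in\C$. So for small $t$ the Wronskian of $V_t$ has a simple real zero near $tx$ for each root $x$ of the Wronskian of the $P_{p,i}$.
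\end{proof}

\begin{cor}\label{cor:lower}
If $d\geq r+g$, then $X$ has a real $g^r_d$ with at least $(r+1)(d-r-g)$ simple real inflection points.
\end{cor}

\begin{proof}
Let $L$ be a nonspecial real line bundle of degree $d$ and let $p\in X(\R)$ be a point that is not an inflection point of $|L|$. Then $L(-(d-g+1)p)$ has degree $g-1$ and no sections, so its first cohomology vanishes. The sections of $L$ vanishing to order at least $d-r-g$ at $p$ form a $g^r_d$ with $a_r(p)=d-g$ and $\wt(p)=(r+1)(d-r-g)$. Now apply Lemma~\ref{lem:unfold} with $S=\{p\}$.
\end{proof}

The number in Corollary~\ref{cor:lower} is the dimension of the Grassmannian of subspaces of $H^0(X,L)$. It falls short of $N$ by $g(r+1)^2$. Theorem~\ref{thm:function} allows us to make the remaining inflection points real as well.

\begin{thm}\label{thm:exist}
For every real curve $X$ there is a constant $C$ with the following property. For all $r\geq0$ and every real line bundle $L$ of degree $d\geq C(r+1)$, there is a real subspace $V\subset H^0(X,L)$ of dimension $r+1$ whose inflection points are all real and simple.
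\end{thm}

\begin{proof}
Let $f\colon X\to\pp^1$ be as in Theorem~\ref{thm:function} and let $k$ be its degree. As the zeros of $f$ are real and simple, there is an open interval $I\subset\R$ over which all fibers of $f$ consist of $k$ distinct real points. Let $b$ be as in Corollary~\ref{cor:scheiderer}. We claim that $C=2(b+3k+3g)$ works.

Write $d=km+b'$ with $b\leq b'<b+k$. Then $m\geq r$. The bundle $L\otimes f^*\cO(-m)$ has a real section $s$ whose zeros are real and simple. Let $B$ be their set. By Theorem~\ref{thm:mtv} there are real polynomials of degrees $m-r,\ldots,m$ whose Wronskian has only simple roots, all in $I\setminus f(B)$. They span a real linear series $V_0\subset H^0(\pp^1,\cO(m))$ for which $\infty$ is not an inflection point. Let
\begin{equation*}
 V=s\cdot f^*V_0\subset H^0(X,L),
\end{equation*}
and let $S\subset X(\R)$ be the union of $B$ and the set of critical points of $f$.

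The inflection points of $V$ outside $S$ are the preimages of those of $V_0$, so they are real and simple. For $p\in S$ the point $f(p)$ is not an inflection point of $V_0$. Since $s$ vanishes to order at most one at $p$ and $f$ has local degree at most two, we get $a_r(p)\leq2r+1$. Moreover $|S|<b+3k+2g$. The divisor $A$ from Lemma~\ref{lem:unfold} therefore satisfies
\begin{equation*}
 \deg L(-A)\geq d-(2r+2)(b+3k+2g)\geq2g,
\end{equation*}
so the lemma applies. For small $t$ the series $V_t$ has $\wt(p)$ simple real inflection points near each $p\in S$, and one near every other inflection point of $V$. These account for all of $W(V_t)$.
\end{proof}

\begin{rem}
The conclusion of Theorem~\ref{thm:exist} is an open condition in the real Grassmannian. For $r\geq3$ we can thus choose $V$ to be very ample. So every real curve can be embedded in $\pp^r$ in such a way that all of its hyperosculating hyperplanes are real. For $r=2$ we obtain a nodal plane model with only real flexes.
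\end{rem}

\begin{ex}\label{ex:hyper}
Let $X$ be given by $y^2=P(x)$, where $P$ is a real polynomial of degree $2g+2$ with distinct real roots. The proof above works with $f=x$, $L=f^*\cO(m)$ and $s=1$ as soon as $2m\geq(2g+2)(2r+1)+2g-1$. Hence for all $g$ and $r$ there is a $g^r_d$ with $d=4(g+1)(r+1)$ on $X$ whose inflection points are real and simple.
\end{ex}

\section{Equidistribution of inflection points}
In this section $X$ is a compact Riemann surface of genus $g\geq1$ and $(L,V)$ is a $g^r_d$ with $d\geq1$. We write $n=r+1$ and $\eps=(d-r)/d$, and we use the notation from Section~\ref{sec:green}. For a basis $s_1,\ldots,s_n$ of $V$ let
\begin{equation*}
 U(p_1,\ldots,p_n)=\log\|\det(s_i(p_j))\|-\sum_{i<j}G(p_i,p_j).
\end{equation*}
The determinant vanishes on the diagonals $\Delta_{ij}\subset X^n$. So $U$ is the logarithm of the norm of a holomorphic section of $L^{\boxtimes n}(-\sum\Delta_{ij})$ with respect to a smooth metric. We scale the basis so that $\max U=0$.

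We will use two restrictions of $U$. If we fix all points but one, the bundle restricts to one of degree $d-r$ and curvature $(d-r)\mu$. Unless it is identically $-\infty$, the restriction of $U$ is thus of the form
\begin{equation}\label{eq:onevar}
 G(\cdot,D)+\mathrm{const}\qquad\text{with $D$ effective of degree $d-r$.}
\end{equation}
On the small diagonal we obtain a function $u(p)=U(p,\ldots,p)\leq0$. By \eqref{eq:schur} and \eqref{eq:green} it is the logarithm of the norm of the Wronskian, up to a constant, and
\begin{equation}\label{eq:ddc}
 dd^cu=\delta_{W(V)}-N\mu.
\end{equation}
We show that $u$ is small compared to $N$ when $\eps$ is small.

\begin{thm}\label{thm:potential}
Let $\nu$ be a finite Borel measure on $X$ such that discs of radius $\rho$ have measure $O(\rho)$, uniformly in the center. There is a constant $C$, depending only on $X$ and $\nu$, such that for every $g^r_d$ with $d\geq1$ we have
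\begin{equation*}
 \int_X|u|\,d\nu\leq CN\eps\log(2/\eps).
\end{equation*}
\end{thm}

\subsection{The local setup}
We cover $X$ by finitely many sets of the form $\{|z|\leq\frac12\}$, where $z$ is a coordinate with image $\{|z|<4\}$. It suffices to bound the integral over one of them. Throughout we let $|p|\leq\frac12$ and $0<y\leq\frac12$. Constants may depend on the chart and on $\nu$, but not on $p$, $y$ or the linear series.

Fix a smooth function $\phi$ on the chart with $dd^c\phi=\mu$. We can trivialize $L$ so that a section corresponding to the function $f$ has norm $|f|e^{-d\phi}$. In this way we regard $V$ as a space of functions, with basis $f_1,\ldots,f_n$. On the chart we have
\begin{equation}\label{eq:local}
 U(z_1,\ldots,z_n)=\log|\theta(z_1,\ldots,z_n)|-d\sum_j\phi(z_j)-\sum_{i<j}h(z_i,z_j).
\end{equation}
We measure the size of $\theta$ at distance $y$ from $(p,\ldots,p)$ by
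\begin{equation*}
 Q(p,y)=\frac12\log\sum_\lambda|c_\lambda(p)|^2y^{2|\lambda|}.
\end{equation*}
As $y$ decreases to zero, $Q(p,y)$ decreases to $Q(p,0)=\log|\theta(p,\ldots,p)|$. Let $\langle\cdot,\cdot\rangle_{p,y}$ be the $L^2$ inner product for the uniform probability measure on the circle $|z-p|=y$. The Cauchy--Binet formula shows that
\begin{equation}\label{eq:gram}
 \det\big(\langle f_i,f_j\rangle_{p,y}\big)=y^{n(n-1)}e^{2Q(p,y)}.
\end{equation}

\begin{lem}\label{lem:circle}
Let $D$ be an effective divisor on $X$. The mean of $G(\cdot,D)$ over the circle $|z-p|=y$ is at least $\max_XG(\cdot,D)-C\deg(D)\log(1/y)$.
\end{lem}

\begin{proof}
The function $G$ is bounded above. By \eqref{eq:green} and Jensen's formula, the mean of $G(\cdot,q)$ over the circle is at least $\log y-C$ for every $q\in X$. Since $\log(1/y)\geq\log2$, the claim follows by summing over the points of $D$.
\end{proof}

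\begin{lem}\label{lem:stair}
We have $|u(p)|\leq Q(p,y)-Q(p,0)+Cn(d-r)\log(1/y)+Cnd\,y^2$.
\end{lem}

\begin{proof}
Start at a point of $X^n$ where $U=0$ and move its coordinates to the circle $|z-p|=y^2$ one after the other. By \eqref{eq:onevar} and Lemma~\ref{lem:circle}, each step can be done so that $U$ decreases by at most $C(d-r)\log(1/y)$. We arrive at points $z_1,\ldots,z_n$ on this circle with
\begin{equation*}
 U(z_1,\ldots,z_n)\geq-Cn(d-r)\log(1/y).
\end{equation*}
Since $n\leq d$, the last two terms in \eqref{eq:local} change by at most $Cnd\,y^2$ between $(z_1,\ldots,z_n)$ and $(p,\ldots,p)$. Hence
\begin{equation*}
 U(z_1,\ldots,z_n)-u(p)\leq\log|\theta(z_1,\ldots,z_n)|-Q(p,0)+Cnd\,y^2.
\end{equation*}
Finally, \eqref{eq:schur}, the Cauchy--Schwarz inequality and Cauchy's identity for Schur polynomials give
\begin{equation*}
 |\theta(z_1,\ldots,z_n)|^2\leq e^{2Q(p,y)}\sum_\lambda S_\lambda(1,\ldots,1)^2y^{2|\lambda|}=e^{2Q(p,y)}(1-y^2)^{-n^2}.
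\end{equation*}
Thus $\log|\theta(z_1,\ldots,z_n)|\leq Q(p,y)+n^2y^2$, and the claim follows.
\end{proof}

\subsection{Passing to the diagonal}
It remains to compare $Q(p,y)$ with $Q(p,0)$. Corollary~\ref{cor:kp} does this for polynomials. We cannot simply replace $V$ by a space of Taylor polynomials, because the Wronskian might be far smaller than the error of approximation. However, polynomials of moderate degree suffice to compare two consecutive scales.

\begin{lem}\label{lem:twoscale}
We have $\int_{|p|\leq1/2}\big(Q(p,y)-Q(p,y^2)\big)\,d\nu(p)\leq Cnd\sqrt y$.
\end{lem}

\begin{proof}
Let $0\neq f\in V$. We apply Lemma~\ref{lem:circle} to the divisor of the corresponding section, which has degree $d$. The function $\phi$ is bounded on $|z|\leq2$, and the mean of $\log|f|$ over a circle is at most the logarithm of the $L^2$ norm. This gives
\begin{equation*}
 \max_{|z|\leq2}|f|\leq y^{-Cd}\|f\|_{p,y^2}\leq y^{-Cd}\|f\|_{p,y}.
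\end{equation*}
Let $\tilde f$ be the Taylor polynomial of $f$ at $0$ of degree $m$. On $|z|\leq1$ we have $|f-\tilde f|\leq2^{-m}\max_{|z|\leq2}|f|$. So there is an $m\leq Cd\log(1/y)$ such that
\begin{equation*}
 \|f-\tilde f\|_{p,\rho}\leq y\,\|f\|_{p,\rho}
\end{equation*}
for all $f\in V$, all $|p|\leq\frac12$ and $\rho\in\{y,y^2\}$. In particular $\tilde f_1,\ldots,\tilde f_n$ are linearly independent. Define $\tilde Q$ from them in the same way as $Q$. By \eqref{eq:gram} we have
\begin{equation*}
 |Q(p,\rho)-\tilde Q(p,\rho)|\leq-n\log(1-y)\leq2ny\qquad\text{for }\rho\in\{y,y^2\}.
\end{equation*}

The Wronskian of the $\tilde f_i$ has at most $nm$ roots $w$, and these do not depend on $p$. Away from them, Corollary~\ref{cor:kp} and the monotonicity of $\tilde Q$ give
\begin{equation*}
 \tilde Q(p,y)-\tilde Q(p,y^2)\leq\tilde Q(p,y)-\tilde Q(p,0)\leq\sum_w\log\Big(1+\frac y{|p-w|}\Big)\leq C\sum_w\frac{y^{3/4}}{|p-w|^{3/4}}.
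\end{equation*}
By the assumption on $\nu$, points have measure zero and the integral of $|p-w|^{-3/4}$ over $|p|\leq\frac12$ is bounded independently of $w\in\C$. The integral in the statement is therefore at most $Cny+Cnm\,y^{3/4}\leq Cnd\sqrt y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:potential}]
We add up the inequalities of Lemma~\ref{lem:twoscale} for $y,y^2,y^4,\ldots$ and obtain by monotone convergence that
\begin{equation*}
 \int_{|p|\leq1/2}\big(Q(p,y)-Q(p,0)\big)\,d\nu(p)\leq Cnd\sqrt y.
\end{equation*}
Together with Lemma~\ref{lem:stair} this gives
\begin{equation*}
 \int_{|p|\leq1/2}|u|\,d\nu\leq Cnd\big(\sqrt y+\eps\log(1/y)\big).
\end{equation*}
Now take $y=(\eps/2)^2$ and use that $nd\leq N$ by \eqref{eq:sizes}.
\end{proof}

\begin{cor}\label{cor:equi}
There is a constant $C$, depending only on $X$, such that for every $g^r_d$ with $d\geq1$ and every smooth function $\psi$ on $X$ we have
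\begin{equation*}
 \Big|\frac1N\sum_{p\in X}\wt(p)\psi(p)-\int_X\psi\,\mu\Big|\leq C\eps\log(2/\eps)\cdot\max_X\Big|\frac{dd^c\psi}{\mu}\Big|.
\end{equation*}
In particular, the inflection points of any sequence of linear series with $r/d\to1$ become equidistributed with respect to $\mu$.
\end{cor}

\begin{proof}
By \eqref{eq:ddc} the left-hand side equals $\frac1N|\int_Xu\,dd^c\psi|$. Apply Theorem~\ref{thm:potential} with $\nu=\mu$.
\end{proof}

\begin{rem}
The condition $r/d\to1$ cannot be weakened. As in the proof of Corollary~\ref{cor:lower}, a single point can have weight $(r+1)(d-r-g)$. For $d\geq r+2g$ this example also shows that the error term is optimal up to the logarithm.
\end{rem}

\section{Upper bounds for real inflection points}
\subsection{Arbitrary linear series}
We now return to real curves. The passage from a bound on a potential to a bound on the number of real zeros follows the pattern of the Erd\H{o}s--Tur\'an inequality \cite{ET}.

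\begin{thm}\label{thm:klein}
Let $X$ be a real curve of genus $g\geq1$. There is a constant $C$ such that every real $g^r_d$ on $X$ with $d\geq1$ satisfies
\begin{equation*}
 \frac{w_\R(V)}{N}\leq C\sqrt{\eps\log(2/\eps)},\qquad\text{where }\eps=\frac{d-r}{d}.
\end{equation*}
\end{thm}

\begin{proof}
It suffices to bound the total weight $w$ on one oval. The oval is a closed geodesic for a metric of constant curvature. So it has a neighbourhood isomorphic to $\{z\in\C/\Z\mid|\im z|<2\rho_0\}$ in which it is given by $\im z=0$. Let
\begin{equation*}
 F(t)=\int_0^1u(x+it)\,dx\leq0.
\end{equation*}
This function is continuous, and by \eqref{eq:ddc} it satisfies $F''\geq2\pi w\,\delta_0-CN$ as a distribution near $[-\rho_0,\rho_0]$. For $0<\rho\leq\rho_0$ we get
\begin{equation*}
 2\pi w\rho-CN\rho^2\leq F(\rho)+F(-\rho)-2F(0)\leq2|F(0)|\leq CN\eps\log(2/\eps).
\end{equation*}
The last inequality is Theorem~\ref{thm:potential} for the measure $dx$ on the oval. Since $\eps\log(2/\eps)\leq1$, we can take $\rho=\rho_0\sqrt{\eps\log(2/\eps)}$, and the claim follows.
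\end{proof}

Combining this with the constructions, we obtain the following picture.

\begin{cor}\label{cor:dichotomy}
Let $X$ be a real curve of genus $g\geq1$.
\begin{enumerate}[(i)]
 \item There are constants $c,C>0$ such that for all $r\geq1$ the smallest degree $d$ of a maximally inflected $g^r_d$ on $X$ satisfies $(1+c)r\leq d\leq Cr$.
 \item For $d\geq r+g$ let $\varrho(r,d)$ be the maximum of $w_\R(V)/N$ over all real $g^r_d$ on $X$. Along a sequence of such pairs with $d\to\infty$, we have $\varrho(r,d)\to0$ if and only if $r/d\to1$.
\end{enumerate}
\end{cor}

\begin{proof}
If $w_\R(V)=N$, then $\eps$ is bounded away from zero by Theorem~\ref{thm:klein}. Together with Theorem~\ref{thm:exist} this proves $(i)$. By Corollary~\ref{cor:lower}, \eqref{eq:sizes} and Theorem~\ref{thm:klein} we have
\begin{equation*}
 \frac\eps g-\frac1d\leq\varrho(r,d)\leq C\sqrt{\eps\log(2/\eps)},
\end{equation*}
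which proves $(ii)$.
\end{proof}

\subsection{Complete linear series}
The inflection points of a complete linear series are described by the theta divisor. This leads to a bound that does not depend on the curve. We work in the o-minimal structure $\R_{\mathrm{an},\exp}$ and refer to \cite{Dri} for basic facts on definable sets.

Peterzil and Starchenko \cite{PS} proved that the uniformization of the universal principally polarized abelian variety with level structure is definable on the set of pairs $(\tau,a+\tau b)$, where $a,b\in[0,1)^g$ and $\tau$ lies in a finite union of translates of Siegel's fundamental set. By definable choice this has the following consequence. For every principally polarized abelian scheme $\mathcal A$ of relative dimension $g$ over a complex variety there is a definable map
\begin{equation}\label{eq:betti}
 \beta\colon\mathcal A(\C)\to[0,1)^{2g}
\end{equation}
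which induces on each fiber a group isomorphism onto $\R^{2g}/\Z^{2g}$.

\begin{thm}\label{thm:complete}
For every $g\geq1$ there is a constant $C_g$ such that every complete real linear series of dimension $r$ on every real curve of genus $g$ satisfies $w_\R(V)\leq C_g(r+1)$.
\end{thm}

\begin{proof}
If $d<2g$, then $N$ is bounded in terms of $g$. So let $d\geq2g$ and $n=r+1=d-g+1$. By the Riemann--Roch theorem $a_i(p)=i$ for $i\leq r-g$. Moreover $a_i(p)\leq i+g$ for all $i$. Hence all weights are at most $g^2$, and it suffices to count points without multiplicity.

Using a Hilbert scheme, choose a family of pointed curves $(X_s,o_s)$ of genus $g$ over a real scheme $S$ of finite type such that every real curve of genus $g$ occurs over $S(\R)$. Let $\beta$ be as in \eqref{eq:betti} for the relative Jacobian. For $s\in S(\R)$ and $p\in X_s(\R)$ let $\alpha_s(p)=\beta([p-o_s])$. Let $\Theta_s$ be the set of all $\beta([D-(g-1)o_s])$ with $D$ effective of degree $g-1$. These maps and sets form definable families.

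A point $p$ is an inflection point of $|L|$ if and only if $L(-np)$ has a nonzero section. With $c=\beta([L(-d\,o_s)])$, this means that
\begin{equation}\label{eq:lattice}
 n\alpha_s(p)\in m+c-\Theta_s
\end{equation}
for some $m\in\Z^{2g}$. By cell decomposition and the monotonicity theorem, the image of $\alpha_s$ is a union of a bounded number of points and of arcs along which all coordinates are monotone. Therefore the image of $n\alpha_s$ meets $O(n)$ cubes of the lattice $\Z^{2g}$. So only $O(n)$ vectors $m$ can occur in \eqref{eq:lattice}, with a constant depending only on $g$.

For each $m$ the set of solutions of \eqref{eq:lattice} is finite, as it consists of inflection points. It is a member of the definable family
\begin{equation*}
 \{p\in X_s(\R)\mid x\,\alpha_s(p)\in v-\Theta_s\},\qquad(s,x,v)\in S(\R)\times\R\times\R^{2g}.
\end{equation*}
The finite members of a definable family have bounded cardinality. This proves the claim.
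\end{proof}

\begin{cor}
Let $g,m\geq2$. Of the $g(g-1)^2(2m-1)^2$ Weierstrass points of order $m$ on a real curve of genus $g$, at most $C_g(g-1)(2m-1)$ are real. Both numbers are counted with weights.
\end{cor}

\begin{ex}
Let $(E,O)$ be a real elliptic curve. The inflection points of $|nO|$ are the $n^2$ points of $n$-torsion, and either $n$ or $2n$ of them are real. So linear growth in $r$ is the best one can ask for in Theorem~\ref{thm:complete}. The case $n=3$ is Klein's theorem for cubics.
\end{ex}

\section{A conjectural sharp bound}\label{sec:conj}
We expect that the square root in Theorem~\ref{thm:klein} and the dependence on the curve can both be removed.

\begin{con}\label{con:main}
Every real $g^r_d$ on a real curve of genus $g$ satisfies
\begin{equation*}
 w_\R(V)\leq(g+1)(r+1)(d-r).
\end{equation*}
In particular, a maximally inflected $g^r_d$ in positive genus has $d\geq2r$.
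\end{con}

Equality holds for the series spanned by $1,x,\ldots,x^r$ on the curve from Example~\ref{ex:hyper}. Its inflection points are not simple when $r\geq2$. In genus one, simple inflection points cost at most two in the degree.

\begin{prop}
For every $r\geq1$ there is a real curve of genus one with a real $g^r_{2r+2}$ whose inflection points are all real and simple.
\end{prop}

\begin{proof}
Let $n=r+1$ and $P=\sum_{k=0}^{2n}p_kz^k$. Up to a constant and a power of $z$, the Wronskian of $P,z^2,z^4,\ldots,z^{2r}$ is
\begin{equation*}
 R=\sum_{k=0}^{2n}p_kz^k\prod_{j=1}^r(k-2j).
\end{equation*}
Let $R_0$ be a real odd polynomial of degree $2n-1$ with distinct real roots and let $\eta>0$ be small. We can choose $P$ real with $P(0)=1$ so that $R$ is a multiple of $\eta+R_0+\eta z^{2n}$. Then $R$ has $2n$ distinct nonzero real roots.

For $0<t<1$ let $q=t^n$ and $E=\C^\times/q^\Z$, with the real structure $z\mapsto\bar z$. Let $x_1,\ldots,x_{2n}$ be the roots of $P$, let $A$ be their product, and put
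\begin{equation*}
 \vartheta(z)=\prod_{k\geq0}(1-q^kz)\prod_{k\geq1}(1-q^k/z),\qquad s_j(z)=z^{2j}\prod_{i=1}^{2n}\vartheta(t^jz/x_i).
\end{equation*}
From $\vartheta(qz)=-\vartheta(z)/z$ we get $s_j(qz)=Az^{-2n}s_j(z)$. So $s_0,\ldots,s_r$ are real sections of one line bundle of degree $2n$ on $E$. As $t\to0$ they converge to $P,z^2,\ldots,z^{2r}$, locally uniformly on $\C^\times$. Hence for small $t$ they span a $g^r_{2n}$ with a real inflection point near each root of $R$. Since $z^2s_j(tz)=t^{2j}s_{j+1}(z)$ and $s_n=As_0$, the set of inflection points is invariant under $z\mapsto tz$. For small $t$ this gives $2n^2=N$ distinct real inflection points on $E$.
\end{proof}

For $M$-curves, Conjecture~\ref{con:main} reduces to a problem in real analysis. Consider a $k$-dimensional space of smooth functions on an interval in which every nonzero function has fewer than $k$ zeros. The \emph{Grassmann convexity conjecture} of Shapiro and Shapiro, see \cite{SSS}, predicts that the Wronskian of each $n$-dimensional subspace has at most $n(k-n)$ zeros. Here all zeros are counted with multiplicity.

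\begin{prop}
The Grassmann convexity conjecture implies that each oval of an $M$-curve carries inflection points of total weight at most $(r+1)(d-r)$, for every real $g^r_d$. In particular it implies Conjecture~\ref{con:main} for $M$-curves.
\end{prop}

\begin{proof}
Let $X_0,\ldots,X_g$ be the ovals. Twist $L$ by one point on each $X_i$ with $i\geq1$ on which it has even degree. We obtain a line bundle $L'$ of degree $d'\leq d+g$ with $V\subset H^0(X,L')$. Every nonzero real section of $L'$ vanishes somewhere on each of $X_1,\ldots,X_g$, so it has at most $d'-g$ zeros on $X_0$. Together with the Riemann--Roch theorem this shows that $h^0(L')=d'-g+1$. Cut $X_0$ open at a point that is not an inflection point of $V$. The Grassmann convexity conjecture with $k=d'-g+1$ then bounds the weight on $X_0$ by $(r+1)(d'-g-r)\leq(r+1)(d-r)$.
\end{proof}

The canonical series has $d=2r$, so it lies exactly on the border drawn by Conjecture~\ref{con:main}. On a hyperelliptic $M$-curve all Weierstrass points are real, but there are only $2g+2$ distinct ones. In genus three at most $8$ distinct Weierstrass points are real by Klein's theorem, and in genus four Garay L\'opez found curves with $30$, see \cite{BCG}.

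\begin{frag}
Is every real curve of genus $g\geq2$ with only real Weierstrass points hyperelliptic?
\end{frag}

\begin{frag}
Is the number of distinct real Weierstrass points on a real curve of genus $g$ bounded by a constant times $g^2$?
\end{frag}

\end{document}
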